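\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ang}{ang}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
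\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted Blanchfield forms of graph manifolds and iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the isometry type of every metabelian Blanchfield form of every knot built from the unknot by cabling and connected sum, with no restriction on the covering degree or on the character. This extends a computation of Borodzik, Conway and Politarczyk for double covers of $(2,q)$-torus knots. More generally, we give a formula for the Hodge numbers of the twisted Blanchfield form of any closed graph manifold and any unitary representation over $\C[t^{\pm1}]$.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes twisted Blanchfield forms of graph manifolds, and in particular all metabelian Blanchfield forms of all linear combinations of iterated torus knots. We begin with the objects involved and with what was known about them.

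\subsection{Twisted Blanchfield forms}

Set $\Lambda=\C[t^{\pm1}]$. Let $N$ be a closed oriented $3$-manifold and let $\beta\colon\pi_1(N)\to GL_d(\Lambda)$ be unitary. The torsion submodule of $H_1(N;\Lambda^d_\beta)$ carries a non-singular Hermitian form $\Bl_\beta(N)$ with values in $\C(t)/\Lambda$ \cite{Po,MP}. One calls $\beta$ \emph{acyclic} if $H_*(N;\Lambda^d_\beta)$ is torsion.

Borodzik, Conway and Politarczyk \cite{BCP1} showed that every such linking form is, in a unique way, a sum of basic forms of two kinds. Those of the first kind, written $\ee(m,\eps,\xi)$, live on $\Lambda/(t-\xi)^m$ with $\xi\in S^1$ and depend on a sign $\eps$. Their multiplicities are the \emph{Hodge numbers}, and the signed count of those with $m$ odd is the \emph{signature jump} at $\xi$. Those of the second kind are supported away from $S^1$ and are determined by the underlying module.

The main examples come from Casson--Gordon theory. Let $M_K$ be the $0$-surgery on a knot $K$, let $\phi\colon\pi_1(M_K)\to\Z$ be the abelianisation, let $M_n$ be the $n$-fold cyclic cover of $M_K$, and let $\Sigma_n(K)$ be the $n$-fold branched cover of $K$. A character $\chi\colon H_1(\Sigma_n(K))\to S^1$ defines
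\[
\psi\colon\pi_1(M_n)\to\Lambda^\times,\qquad \psi(g)=\chi(g)\,t^{\phi(g)/n}.
\]
The representation of $\pi_1(M_K)$ induced by $\psi$ is the metabelian representation $\alpha(n,\chi)$ of \cite[Section 4.1]{BCP3}. Its Blanchfield form is denoted $\Bl_{\alpha(n,\chi)}(K)$.

The isometry type of this form is known in few cases. The main theorem of \cite{BCP3} gives it for $K=T_{2,q}$ and $n=2$. For $K=T_{p,q}$ and $n=p$, Conway, Kim and Politarczyk \cite{CKP} computed the order of the module. In the same case, Yanagida \cite{Ya} found matrices for the primary parts of the form at the $q$-th roots of unity outside an exceptional set depending on $\chi$. For satellites there is a formula \cite{BCP2}, \cite[Theorem 4.3]{BCP3}, which builds on work of Litherland \cite{Li2}. It gives an isometry when $n$ divides the winding number, but only a Witt equivalence otherwise. For an approach to fibred knots through the monodromy, see \cite{CN}.

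\subsection{Torus knots}

Let $p\ge2$ and $q$ be coprime integers, and choose $p^*,q^*$ with $pp^*+qq^*=1$. Let $\gamma_p,\gamma_q$ be the cores of the two solid tori bounded by the torus containing $T_{p,q}$, labelled and oriented so that $\phi(\gamma_p)=q$ and $\phi(\gamma_q)=p$. Given $n\geq 1$, put
\[
d_p=\gcd(n,p),\quad d_q=\gcd(n,q),\quad p'=p/d_p,\quad q'=q/d_q,\quad n'=n/(d_pd_q).
\]
The preimages of $\gamma_p$ and $\gamma_q$ in $\Sigma_n(T_{p,q})$ have $d_q$ and $d_p$ components respectively. We shall see that the values of $\chi$ on these components can be written as $\exp(2\pi i\,n'u_j/p')$ and $\exp(2\pi i\,n'u'_j/q')$, for unique $u_j\in\Z/p'$ and $u'_j\in\Z/q'$. We write $\{x\}\in[0,1)$ for the fractional part of $x$.

\begin{theorem}\label{thm:torus}
For every $n\ge1$ and every $\chi$, the representation $\alpha(n,\chi)$ is acyclic and
\[
\Bl_{\alpha(n,\chi)}(T_{p,q})\cong\bigoplus_{e\in\Z/p'q'}\ \bigoplus_{\eps=\pm1}\ee\Big(1,\ \eps\sgn q,\ \exp\frac{2\pi i\,ne}{pq}\Big)^{\oplus m_\eps(e)},
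\]
where
\[
m_\eps(e)=\frac{(d_p-1)(d_q-1)}2-1+\sum_{j=1}^{d_q}\Big\{\frac{\eps q^*(e+u_j)}{p'}\Big\}+\sum_{j=1}^{d_p}\Big\{\frac{\eps p^*(e+u'_j)}{q'}\Big\}+\Big\{\frac{-\eps e}{p'q'}\Big\}+\delta.
\]
Here $\delta=1$ if $e=0$ and $\chi$ is trivial, and $\delta=0$ otherwise.
\end{theorem}

The case $p=n=2$ gives \cite[Theorem 1.3]{BCP3}; see Example~\ref{ex:BCP}. The case $n=1$ is the classical computation of the signatures of torus knots \cite{Li1}.

\subsection{Iterated torus knots and their sums}\label{sub:tree}

A \emph{graph knot} is a knot built from unknots by cabling and connected sum. Every linear combination of iterated torus knots is a graph knot. Fix such a construction of $K$, with consecutive connected sums merged into one. For $n\ge1$ we form a rooted tree whose vertices $v$ carry labels $(K_v,n_v,w_v)$. The root has the label $(K,n,1)$.
\begin{itemize}
\item If $K_v=K'_1\#\cdots\#K'_m$, then $v$ has $m$ children, with labels $(K'_j,n_v,w_v)$.
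\item If $K_v$ is the $(p_v,q_v)$-cable of $K'$, with winding number $p_v\ge2$, then $v$ is a \emph{cable vertex}. It has $k=\gcd(n_v,p_v)$ children, all with the label $(K',n_v/k,w_vp_v/k)$.
\item If $K_v$ is one of the initial unknots, then $v$ is a leaf.
\end{itemize}
The vertex $v$ stands for a copy $X_v\subset M_n$ of the $n_v$-fold cyclic cover of the exterior of $K_v$. At a cable vertex, $\chi$ induces a character $\chi_v$ of $H_1(\Sigma_{n_v}(T_{p_v,q_v}))$, as in \cite{Li2}; we recall how in Subsection~\ref{sub:graphknots}. At the other vertices we declare $\chi_v$ to be trivial.

Let $t_v$ be the value of $\psi$ on the lifted meridian in $\partial X_v$. It is $t^{w_v}$ times a constant of modulus one. Explicitly, it equals $t$ at the root and does not change on passing to a connected summand. At the $j$-th child of a cable vertex $v$ it equals $\exp(2\pi i\,n'u'_j/q')\,t_v^{p'}$, in the notation of Theorem~\ref{thm:torus} for $(p_v,q_v,n_v,\chi_v)$.

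For $\xi\in S^1$, let $\cZ_\xi$ be the space of complex vectors $(x_v)$ such that
\begin{itemize}
\item $x_v=0$ if $v$ is the root or if $t_v(\xi)\ne1$;
\item $x_v$ is the sum of the coordinates at the children of $v$ if $t_v(\xi)=1$ and $\chi_v$ is trivial.
\end{itemize}
Put $\varrho^-_v=1/(p_vq_v)$ if $v$ is a cable vertex, and $\varrho_v^+=p_u/q_u$ if the parent $u$ of $v$ is a cable vertex. In all other cases put $\varrho^\pm_v=0$. Let $b_+(\xi)$, $b_-(\xi)$ and $b_0(\xi)$ be the positive index, the negative index and the nullity of the Hermitian form
\begin{equation}\label{eq:treeform}
\sum_v\frac{n_v}{w_v^2}\,(\varrho_v^+-\varrho_v^-)\,|x_v|^2\qquad\text{on }\cZ_\xi .
\end{equation}

\begin{theorem}\label{thm:graphknot}
For every graph knot $K$, every $n\ge1$ and every $\chi$, the representation $\alpha(n,\chi)$ is acyclic and
\begin{align*}
\Bl_{\alpha(n,\chi)}(K)\cong{}&\bigoplus_{v\text{ cable}}\Bl_{\alpha(n_v,\chi_v)}(T_{p_v,q_v})(t_v)\\
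&\oplus\bigoplus_{\xi\in S^1}\bigoplus_{\eps=\pm1}\Big(\ee(2,\eps,\xi)^{\oplus b_\eps(\xi)}\oplus\ee(1,\eps,\xi)^{\oplus b_0(\xi)}\Big).
\end{align*}
The forms in the first line are obtained from Theorem~\ref{thm:torus} by replacing each $\ee(1,\eps,\xi')$ with the sum of the $\ee(1,\eps,\xi)$ over the solutions of $t_v(\xi)=\xi'$.
\end{theorem}

The first line gives all metabelian signature jumps of $K$ as sums of fractional parts. The second line is metabolic, so a formula for the Witt class cannot detect it. It is already non-zero for the granny knot, and it can be non-zero for algebraic knots; see Example~\ref{ex:blocks}.

\subsection{Arbitrary unitary representations}

Behind both theorems is a computation that needs no hypothesis on the representation. Theorem~\ref{thm:general} gives the Hodge numbers of $\Bl_\beta(N)$ for every graph manifold $N$ and every unitary $\beta$, acyclic or not. Each Seifert piece contributes sums of fractional parts. The remaining term is presented by an explicit matrix, which involves only the gluing maps, the holonomy on the tori and the zeroth twisted homology of the base surfaces. In this generality a matrix term cannot be avoided (Remark~\ref{rem:universal}), but we obtain closed formulas in two situations.
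\begin{itemize}
\item Theorem~\ref{thm:seifert} treats all unitary representations of Seifert manifolds with orientable base and Euler number zero. This covers all unitary representations of $\pi_1(M_{T_{p,q}})$.
\item Theorem~\ref{thm:transverse} treats all graph manifolds, provided that the eigenvalues of the fibres pass through $1$ with non-zero speed. This covers $\rho\otimes t^\phi$ for every $\rho\colon\pi_1(N)\to U(d)$ and every $\phi\in H^1(N;\Z)$ that is non-zero on all fibres.
\end{itemize}
These results concern the summands supported on $S^1$. The other summands are read off the module, and they are absent in Theorems~\ref{thm:torus} and~\ref{thm:graphknot}.

We draw on three earlier ideas. The description of linking forms by differential forms with power series coefficients is due to Farber and Levine \cite{FL}. The fractional parts come from the signature formula for flat unitary bundles on surfaces \cite{At,DM,KPW}. The form \eqref{eq:treeform} is a twisted version of the twist form that governs the Jordan blocks of the untwisted monodromy of a graph link, in the work of Eisenbud and Neumann \cite{EN,Ne}; see also \cite{AA}.

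\subsection{Organisation}
Section~\ref{sec:forms} contains background on linking forms and on surfaces. Section~\ref{sec:graph} proves the general formula, and Section~\ref{sec:closed} derives the two closed formulas. Section~\ref{sec:knots} proves Theorems~\ref{thm:torus} and~\ref{thm:graphknot} and gives examples.

\begin{convention}
Involutions on rings are written $x\mapsto x^\#$, and adjoints of maps are written $R^*$. Hermitian forms are linear in the first variable. The \emph{indices} of a complex Hermitian form are its numbers of positive and negative squares. The Blanchfield form involves one universal sign, which depends on the conventions for Poincar\'e duality. We fix it in \eqref{eq:deRham}, in such a way that the list in \cite[Theorem 1.3]{BCP3} is the one for the positive torus knot.
\end{convention}

\section{Linking forms}\label{sec:forms}

We compute Hodge numbers at one point $\xi\in S^1$ at a time. This section sets up the local language and records two standard lemmas.

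\subsection{Linking forms over power series}

Let $\cO=\C[[s]]$ and $\cK=\cO[s^{-1}]$, with the involution that conjugates the coefficients and fixes $s$. Reduction modulo $s$ is denoted by a superscript $\circ$. The substitution $t=\xi e^{-is}$ turns a linking form $\lambda$ over $\Lambda$ into a $\cK/\cO$-valued linking form $\lambda_\xi$.

For $0\neq f\in\R[[s]]$, let $[f]$ be the form $xy^\#/f$ on $\cO/f$, and put $[0]=0$. If $f$ has leading term $cs^m$, then $[f]\cong[\sgn(c)s^m]$. Substituting in \cite[Definitions 2.1 and 2.2]{BCP3} gives
\[
\ee(m,\eps,\xi)_\xi\cong[\eps s^m],
\]
and the basic forms supported elsewhere become zero. Every linking form $(H,\lambda)$ over $\cO$ is a sum of forms $[\pm s^m]$. Inspecting one summand at a time shows that
\begin{equation}\label{eq:read}
\text{the multiplicities of $[\pm s^m]$ are the indices of $(s^m\lambda)^\circ$ on $\ker(s^m\colon H\to H)$.}
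\end{equation}
In particular, cancellation holds. We may therefore write direct sums additively and allow negative coefficients.

Let $M$ be an $\cO$-valued Hermitian form, possibly degenerate, on a free module $L$ of finite rank. Put $L^\vee=\{x\in L\otimes\cK: M(x,L)\subset\cO\}$. The \emph{boundary} $\partial M$ is the quotient of $(L^\vee,M\bmod\cO)$ by its radical. It is additive, and the boundary of $\operatorname{diag}(f_1,\dots,f_k)$ is $\sum[f_j]$.

If $H$ is a finitely generated module with torsion submodule $\bigoplus\cO/s^{m_j}$, put $\Hyp(H)=\sum([s^{m_j}]+[-s^{m_j}])$. The Smith normal form shows that, for every matrix $U$,
\begin{equation}\label{eq:hyp}
\partial\begin{pmatrix}0&U\\U^*&0\end{pmatrix}=\Hyp(\coker U).
\end{equation}

We shall need Witt's extension theorem over $\cO$.

\begin{lemma}\label{lem:witt}
Let $(Y,\eta)$ be a unimodular Hermitian form over $\cO$. If two split injections $\iota_1,\iota_2\colon D\to Y$ induce the same form on $D$, then an isometry of $Y$ carries $\iota_1$ to $\iota_2$.
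\end{lemma}

\begin{proof}
Diagonalising $\eta$ identifies it with $\eta^\circ\otimes\cO$. By Witt's theorem over $\C$, we may assume that $\iota_2=\iota_1+s^k\delta$ with $k\ge1$. Then $\eta(\delta x,\iota_1y)+\eta(\iota_1x,\delta y)\equiv0\bmod s$. Hence there is a skew-adjoint endomorphism $X$ of $Y^\circ$ with $X\iota_1^\circ=\delta^\circ$. Replacing $\iota_1$ by $\exp(s^kX)\iota_1$ increases $k$, and the process converges $s$-adically.
\end{proof}

\subsection{Blanchfield forms and differential forms}

A unitary representation $\beta$ gives a local system $V$ on $N$ with fibre $\cO^d$ and holonomy $\beta(\gamma)$ along $\gamma$. It has a parallel Hermitian form $\la\,,\ra$ that is positive definite modulo $s$. Its cohomology is computed by the complex $\Omega^*(N;V)$ of forms that are locally power series in $s$ with smooth coefficients. An element of $\Omega^*(N;V)[s^{-1}]$ is \emph{integral} if it lies in $\Omega^*(N;V)$.

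The torsion classes in $H^2(N;V)\cong H_1(N;V)$ are the classes $[d\omega]$ with $\omega\in\Omega^1(N;V)[s^{-1}]$ and $d\omega$ integral. The Bockstein map sends the class of $\omega$ modulo integral forms to $[d\omega]$. The definition of the Blanchfield form by duality, Bockstein map and evaluation therefore reads
\begin{equation}\label{eq:deRham}
\Bl_\beta(N)_\xi([d\omega],[d\omega'])=-\int_N\la d\omega\wedge\omega'\ra\ \in\cK/\cO;
\end{equation}
compare \cite{FL}. If $N$ is cut along tori, we may also use families of smooth forms on the pieces whose pullbacks to the tori agree. These compute the same cohomology and satisfy Stokes' theorem.

Our complexes of forms will be torsion-free and $s$-adically complete. A chain map between such complexes is a quasi-isomorphism if it is one modulo $s$, since cycles in the mapping cone can then be bounded order by order.

\subsection{Signatures of flat bundles on surfaces}

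For a complex unitary matrix $U$ and $\eps=\pm1$, put $\ang_\eps(U)=\sum\{\eps\vartheta\}$, where $e^{2\pi i\vartheta}$ runs over the eigenvalues of $U$ with multiplicity. Let $S$ be a compact connected oriented surface of genus $g$ with non-empty boundary, and let $\mathcal W$ be a complex unitary local system on $S$. Put
\begin{equation}\label{eq:r}
r^\eps(\mathcal W)=(g-1)\rk\mathcal W+\sum_{c}\ang_\eps(\text{holonomy along }c),\qquad\nu(\mathcal W)=\dim H^0(S;\mathcal W),
\end{equation}
where $c$ runs over the oriented boundary circles. The next lemma is well known \cite{At,DM,KPW}. We include a proof in order to fix the signs.

\begin{lemma}\label{lem:RR}
The form $-i\int_S\la\alpha\wedge\alpha'\ra$ on $H^1(S,\partial S;\mathcal W)$ has positive index $r^++\nu$ and negative index $r^-+\nu$.
\end{lemma}

\begin{proof}
The rank of the form is the rank of $H^1(S,\partial S;\mathcal W)\to H^1(S;\mathcal W)$. By duality, the exact sequence of the pair and the Euler characteristic, it equals
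\[
2\nu-\chi(S)\rk\mathcal W-\dim H^0(\partial S;\mathcal W)=r^++r^-+2\nu.
\]
So it suffices to bound both indices from below.

View the interior of $S$ as a punctured compact Riemann surface. Near a puncture $z=0$, choose a multivalued flat frame of eigenvectors $e$, with boundary holonomies $e^{2\pi i\vartheta}$ and $0<\vartheta\le1$. The boundary runs clockwise around the puncture, so the sections $z^{1-\vartheta}e^*$ are single-valued. They extend $\mathcal W^*$ to a holomorphic bundle $\mathcal F$. By the residue formula $\deg\mathcal F=-\sum\{-\vartheta\}$, and the flat sections show that $h^0(\mathcal F)\ge\nu$. By Riemann--Roch, the holomorphic $1$-forms with values in $\mathcal F^*$ form a space of dimension at least $r^-+\nu$.

Near a puncture, such a form $\alpha$ is a holomorphic combination of the $z^{\vartheta-1}dz\otimes e$. It therefore has a primitive that is $O(|z|^\kappa)$ for some $\kappa>0$. Subtracting the differentials of cut-offs of these primitives gives a compactly supported form. By Stokes' theorem this does not change $-i\int\la\alpha\wedge\alpha\ra$, which is negative for $\alpha\neq0$. So the negative index is at least $r^-+\nu$. The bound on the positive index follows by applying this to $\overline{\mathcal W}$.
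\end{proof}

\section{Twisted Blanchfield forms of graph manifolds}\label{sec:graph}

Subsection~\ref{sub:statement} states the general formula. To prove it, we attach a unimodular form to each piece in Subsection~\ref{sub:lattice}, and we assemble these forms in Subsection~\ref{sub:gluing}.

\subsection{The general formula}\label{sub:statement}

A \emph{graph manifold} is a closed oriented $3$-manifold $N$ obtained by gluing finitely many products $N_v=S_v\times S^1$ along their boundary tori. Each $S_v$ is a compact connected oriented surface with non-empty boundary, and $N_v$ has the product orientation. Discs are allowed, so every closed oriented union of Seifert pieces along tori has this form.

We index the boundary tori of the pieces by letters $a$, and write $a\in v$ if $T_a=c_a\times S^1$ lies in $\partial N_v$. We use oriented coordinates $(x,z)\in\R^2/\Z^2$ on $T_a$, and glue $T_a$ to $T_{\bar a}$ by a linear map. Let $h_v$ be the fibre of $N_v$, and put $h_a=h_v$ for $a\in v$. Let $\Delta_a=h_{\bar a}\cdot h_a=dx(h_{\bar a})$ be the intersection number in $T_a$. Then $\Delta_a=\Delta_{\bar a}$. We always assume that $\Delta_a\ne0$, which can be arranged by inserting copies of $T^2\times I$ with new fibres.

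On each piece choose a closed real $1$-form $\theta_v$ that is constant on the boundary tori and differs from $dz$ by a form pulled back from $S_v$. Put $\kappa_a=\theta_v(h_{\bar a})$ for $a\in v$. Except in Subsection~\ref{sub:seifert}, one may take $\theta_v=dz$, so that $h_{\bar a}=\Delta_ac_a+\kappa_ah_a$.

Fix $\beta$ and $\xi$. By Hensel's lemma, a unitary or self-adjoint operator splits a fibre of $V$ orthogonally according to its eigenvalues modulo $s$. A non-scalar self-adjoint operator has the form $f+s^kF'$, with $f$ a real scalar and $F'$ non-scalar modulo $s$. By induction on the rank, self-adjoint operators therefore have orthogonal eigenspace decompositions.

\begin{construction}[Vertex data]
Let $V_v$ be the summand of $V|_{N_v}$ on which the holonomy of $h_v$ is the identity modulo $s$. Write this holonomy as $e^{-iF_v}$, with $F_v$ self-adjoint and $F_v^\circ=0$. The flat connection $d-iF_v\theta_v$ on $V_v$ has trivial holonomy along the fibres. It is thus pulled back from a unitary local system $W_v$ on $S_v=S_v\times\{0\}$. If $\theta_v=dz$, then $W_v$ is simply $V_v|_{S_v}$.

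Decompose $W_v=\bigoplus_fW_{v,f}$ according to the eigenvalues $f\in s\R[[s]]$ of $F_v$. With the notation \eqref{eq:r}, put
\[
r^\eps_{v,f}=r^\eps(W^\circ_{v,f}),\qquad\nu_{v,f}=\nu(W^\circ_{v,f}),\qquad\ell_{v,f}=\rk_\cO H_0(S_v;W_{v,f}).
\]
\end{construction}

\begin{construction}[Edge data]
Let $B_a=B_{\bar a}$ be the summand of the fibre of $V$ at the origin of $T_a$ on which $\pi_1(T_a)$ acts trivially modulo $s$. Thus $B_a^\circ=H^0(T_a;V^\circ)$. For $a\in v$, let $F_a$ be the restriction of $F_v$ to $B_a$. The operators $F_a$ and $F_{\bar a}$ commute. On $B=\bigoplus_aB_a$, where each torus is counted twice, define self-adjoint operators by
\[
(Fb)_a=F_ab_a,\qquad(Gb)_a=G_ab_a=\frac{\kappa_aF_a-F_{\bar a}}{\Delta_a}\,b_a,\qquad(Pb)_a=\frac{\kappa_ab_a-b_{\bar a}}{\Delta_a}.
\]
Let $B_{v,f}$ be the $f$-eigenspace of $F$ in $B_v=\bigoplus_{a\in v}B_a$. The natural map $B_{v,f}\to H_0(S_v;W_{v,f})$ is onto by Nakayama's lemma, because the invariants of a complex unitary representation map onto its coinvariants. Choose presentations
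\[
0\to D_{v,f}\xrightarrow{\ R\ }B_{v,f}\to H_0(S_v;W_{v,f})\to0,
\]
where $D_{v,f}$ is a power of $\cO$ with its standard Hermitian form. Put $D=\bigoplus D_{v,f}$, and let $F$ act on $D_{v,f}$ by $f$.
\end{construction}

\begin{theorem}\label{thm:general}
Let $N$ be a graph manifold, let $\beta\colon\pi_1(N)\to GL_d(\Lambda)$ be unitary, and let $\xi\in S^1$. There is a unique self-adjoint endomorphism $\Gamma$ of $D$ with $R\Gamma R^*=G$, and
\[
\Bl_\beta(N)_\xi=\partial A+\sum_{v,f,\eps}(r^\eps_{v,f}+\ell_{v,f})\,[\eps f],\qquad\text{where}\quad
A=\begin{pmatrix}P&R&0\\R^*&0&F\\0&F&-F\Gamma\end{pmatrix}\ \text{on }B\oplus D\oplus D.
\]
\end{theorem}

\subsection{The form attached to a piece}\label{sub:lattice}

Let $a\in v$. The holonomy of $\gamma\in\pi_1(T_a)$ on $B_a$ is $e^{-i\Phi_a(\gamma)}$, where $\Phi_a$ is linear in $\gamma$ and vanishes modulo $s$. Evaluating on $h_a$ and $h_{\bar a}$ gives
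\[
\Phi_a=F_a\theta_v-G_a\,dx.
\]
Each $b\in B_a$ extends uniquely to a section over $T_a$ with $db=i\Phi_ab$. We call such sections, and sums of their products with constant forms, \emph{constant}. This notion is the same for $T_a$ and $T_{\bar a}$. The constant forms make up a subcomplex $C_a^*\subset\Omega^*(T_a;V)$. The inclusion is a quasi-isomorphism, since modulo $s$ these are the harmonic forms of a flat torus.

In the same way, constant forms compute $H^*(c_a;W_v)$. As a section of $W_v$, a constant section satisfies $db=-iG_ab\,dx$. Let $E_v^*\subset\Omega^*(S_v;W_v)$ be the subcomplex of forms with constant pullback to $\partial S_v$. The quotient is acyclic, so $E_v^*$ computes $H^*(S_v;W_v)$. Taking boundary values, or coefficients of $dx$ in degree one, gives surjections $\res\colon E_v^0\to B_v$ and $\res\colon E_v^1\to B_v$. Define
\[
Y_v=\frac{\{\alpha\in E_v^1:d\alpha=0\}}{\{d\sigma:\sigma\in E_v^0,\ \res\sigma=0\}},\qquad\eta(\alpha,\alpha')=-i\int_{S_v}\la\alpha\wedge\alpha'\ra.
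\]
Define $J\colon B_v\to Y_v$ by $J(\res\sigma)=[i\,d\sigma]$, and $J^*\colon Y_v\to B_v$ by $J^*[\alpha]=\res\alpha$. Stokes' theorem shows that $\eta$ is well defined and that $\eta(Jb,y)=\la b,J^*y\ra$. Moreover,
\[
J^*J=G.
\]
All of these objects split according to the eigenvalues $f$ of $F_v$.

\begin{lemma}\label{lem:lattice}
The module $Y_{v,f}$ is free of finite rank, and the following hold.
\begin{enumerate}
\item The kernel of $(J^*)^\circ$ on $Y_{v,f}^\circ$ is $H^1(S_v,\partial S_v;W^\circ_{v,f})$. On it, $\eta^\circ$ has indices $r^\pm_{v,f}+\nu_{v,f}$.
\item The form $\eta$ on $Y_{v,f}$ is unimodular, and $\eta^\circ$ has indices $r^\pm_{v,f}+\rk B_{v,f}$.
\item The sequence $Y_{v,f}\xrightarrow{J^*}B_{v,f}\to H_0(S_v;W_{v,f})\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscripts. The module $Y$ is the first cohomology of the subcomplex $\ker(\res)\to E^1\to E^2$ of $E^*$, and the quotient complex is $B$ in degree zero. So $Y$ is finitely generated, and the second cohomology of the subcomplex is $H^2(S;W)=0$. Modulo $s$ the subcomplex has no zeroth cohomology, since a flat section vanishing on $\partial S$ is zero. The long exact sequence for multiplication by $s$ now shows that $Y$ is torsion-free, and that $Y/sY$ is given by the same construction applied to $W^\circ$. Part (1) follows from the definition and Lemma~\ref{lem:RR}.

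Suppose that $y\in Y^\circ$ is orthogonal to $Y^\circ$. Pairing with $J^\circ B^\circ$ shows that $y\in H^1(S,\partial S;W^\circ)$. Since $Y^\circ$ maps onto $H^1(S;W^\circ)$, Poincar\'e duality gives $y=0$. So $\eta$ is unimodular. The subspace $J^\circ B^\circ$ is isotropic because $G^\circ=0$. It has dimension $\rk B-\nu$, and its orthogonal complement is $\ker(J^*)^\circ$. Hence (2) follows from (1).

The image of $J^*$ contains $GB$. It therefore consists of those $u\in B$ for which the class of $u\,dx$ in $H^1(\partial S;W)$ extends over $S$, that is, maps to zero in $H^2(S,\partial S;W)$. This connecting map is Poincar\'e dual to $H_0(\partial S;W)\to H_0(S;W)$. The class of $u_a\,dx$ is dual to that of $\int_0^1e^{-iG_ax}u_a\,dx$. The latter is the class of $u_a$, because $G_aB_a$ vanishes in $H_0(c_a;W)$. This proves (3).
\end{proof}

\subsection{Gluing the pieces}\label{sub:gluing}

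Put $Y=\bigoplus Y_v$ and $E^*=\bigoplus E_v^*$. We let $F$ act on both through the $F_v$.

\begin{proposition}\label{prop:gluing}
We have $\Bl_\beta(N)_\xi\cong\partial M$, where $M$ is the Hermitian form on $L=Y\oplus B$ given by
\[
M\big((y,b),(y',b')\big)=\eta(Fy+Jb,y')+\la J^*y+Pb,b'\ra.
\]
\end{proposition}

\begin{proof}
Consider the subcomplex $C_v^*=E_v^*\oplus(E_v^{*-1}\wedge\theta_v)$ of $\Omega^*(N_v;V)$. The inclusion is a quasi-isomorphism, since it is one modulo $s$ by the K\"unneth formula. Restriction maps $C_v^*$ onto $\bigoplus_{a\in v}C_a^*$. By the Mayer--Vietoris sequence and the five lemma, $H^*(N;V)$ is computed by the elements of $\bigoplus C_v^*$ whose pullbacks to the tori agree.

A $1$-form in $\bigoplus C_v^*$ can be written $\omega=\alpha+\sigma\theta$, with $\alpha\in E^1$ and $\sigma\in E^0$. Put $u=\res\alpha$ and $b=\res\sigma$. On $T_a$, the form $\omega$ takes the value $b_a$ on $h_a$ and the value $\Delta_au_a+\kappa_ab_a$ on $h_{\bar a}$. The two fibres are linearly independent, so the pullbacks agree if and only if
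\begin{equation}\label{eq:match}
\res\alpha+P\res\sigma=0.
\end{equation}
Writing $d$ on $E^*$ for the differential of the $W_v$, we have $d\omega=d\alpha+(d\sigma-iF\alpha)\wedge\theta$. Integration along the fibres gives
\begin{equation}\label{eq:CS}
-\int_N\la d\omega\wedge\omega'\ra=\int_S\la(d\sigma-iF\alpha)\wedge\alpha'\ra-\int_S\la d\alpha,\sigma'\ra,\qquad S=\bigsqcup S_v.
\end{equation}

Let $\mathcal S$ be the $\cO$-module of triples $(\alpha_0,\alpha_1,\sigma)\in E^1[s^{-1}]\oplus E^1\oplus E^0[s^{-1}]$ such that $\alpha_0$ is closed, the form $\zeta=d\sigma-iF\alpha_0$ is integral, and \eqref{eq:match} holds for $\alpha=\alpha_0+\alpha_1$. We define two surjections out of $\mathcal S$.

The first sends a triple to the torsion class $[d(\alpha+\sigma\theta)]\in H^2(N;V)$. Every torsion class has the form $[d(\alpha+\sigma\theta)]$, where \eqref{eq:match} holds and both $d\alpha$ and $d\sigma-iF\alpha$ are integral. As $H^2(E^*)=0$, there is an integral $\alpha_1$ with $d\alpha_1=d\alpha$. So every torsion class is attained.

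The second sends a triple to $(y,b)=([\alpha_0],\res\sigma)\in L\otimes\cK$. We have
\[
Fy+Jb=[i\zeta]\in Y,\qquad J^*y+Pb=-\res\alpha_1\in B.
\]
Since $\eta$ is unimodular, these two integrality conditions describe $L^\vee$. Conversely, given $(y,b)\in L^\vee$, choose representatives $\alpha_0$ and $\sigma$. We can make $\zeta$ integral by changing $\sigma$ by an element of $\ker(\res)[s^{-1}]$, and then choose an integral $\alpha_1$ with the required boundary value. So the image is $L^\vee$.

It remains to compare the pairings. Modulo $\cO$, the first integral on the right of \eqref{eq:CS} equals
\[
\int_S\la(\zeta-iF\alpha_1)\wedge\alpha_0'\ra=\eta(Fy+Jb,y')+\int_S\la\alpha_1\wedge iF\alpha'_0\ra.
\]
By Stokes' theorem, the second term equals
\[
-\int_S\la d\alpha_1,\sigma'\ra=\la J^*y+Pb,b'\ra-\int_S\la\alpha_1\wedge d\sigma'\ra.
\]
The sum is $M((y,b),(y',b'))-\int_S\la\alpha_1\wedge\zeta'\ra$, and the last integral lies in $\cO$. Thus $\Bl_\beta(N)_\xi$ and $\partial M$ pull back to the same pairing on $\mathcal S$. Both are non-degenerate, so both are the quotient of this pairing by its radical.
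\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:lattice}(3), we have $J^*=R\pi$ for a surjection $\pi\colon Y\to D$ that respects the indices $(v,f)$. Then $J=\pi^*R^*$, and $\Gamma=\pi\pi^*$ satisfies $R\Gamma R^*=G$. It is unique because $R$ is injective. The map $\pi^*\colon D\to Y$ is a split injection that induces the form $\Gamma$ on $D$.

Give $Y'=D\oplus D$ the unimodular form
\[
\eta'\big((z,w),(z',w')\big)=\la z,w'\ra+\la w,z'\ra-\la\Gamma w,w'\ra.
\]
The split injection $\iota(x)=(\Gamma x,x)$ satisfies $\eta'(\iota x,(z,w))=\la x,z\ra$, so it also induces $\Gamma$. If we replace $(Y,\eta,J)$ by $(Y',\eta',\iota R^*)$ in the definition of $M$, we obtain exactly $A$.

By Lemma~\ref{lem:witt}, each $Y_{v,f}\oplus Y'_{v,f}$ has an isometry carrying $(\pi^*,0)$ to $(0,\iota)$. The sum of these isometries commutes with $F$, and so
\[
M\oplus F\eta'\cong A\oplus F\eta.
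\]
On $Y_{v,f}$, the boundary of $f\eta$ is $\sum_\eps(r^\eps_{v,f}+\rk B_{v,f})[\eps f]$, by Lemma~\ref{lem:lattice}(2). On $Y'_{v,f}$, the boundary of $f\eta'$ is $\sum_\eps(\rk D_{v,f})[\eps f]$. Since $\ell_{v,f}=\rk B_{v,f}-\rk D_{v,f}$, the theorem follows from Proposition~\ref{prop:gluing}.
\end{proof}

\begin{remark}\label{rem:universal}
Let $N$ bound a plumbing of disc bundles over spheres, and let $\beta=t^\phi$ with $\phi$ pulled back from the plumbing graph. Then $F=0$ and $R$ is split injective. So $\partial A$ is the boundary of the restriction of the form $P$ to $\ker R^*$. Up to sign, this restriction is the equivariant intersection matrix of the plumbing. With loops and multiple edges of both signs, every Hermitian matrix over $\Z[t^{\pm1}]$ arises in this way. The term $\partial A$ is therefore as general as the boundary of such a matrix.
\end{remark}

\section{Closed formulas}\label{sec:closed}

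We now make the answer fully explicit in two situations. In the first the manifold is restricted, and in the second the representation is.

\subsection{Seifert manifolds with Euler number zero}\label{sub:seifert}

\begin{theorem}\label{thm:seifert}
Suppose that $N$ is obtained by gluing solid tori to a single piece $N_0$, and that some $\phi\in H^1(N;\R)$ satisfies $\phi(h_0)=1$. Then, for every unitary $\beta$ and every $\xi\in S^1$,
\[
\Bl_\beta(N)_\xi=\Hyp\big(H_0(N;V)\big)+\sum_{f,\eps}r^\eps_{0,f}\,[\eps f].
\]
\end{theorem}

\begin{proof}
Choose $\theta_0$ to represent $\phi$. On a solid torus $N_v$ take $\theta_v=dz$, which represents $\phi/\phi(h_v)$. For such a piece, $D_{v,f}=0$ and $r^\eps_{v,f}+\ell_{v,f}=0$.

Let $T_a\subset\partial N_0$. Both $\Phi_a$ and $\phi$ vanish on the meridian of the adjacent solid torus. Hence $\Phi_a=F_a\theta_0$ and $G_a=0$, and so $\Gamma=0$. Moreover $\kappa_a\kappa_{\bar a}=1$. This torus therefore contributes
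\[
\frac{\la b_{\bar a}-\kappa_ab_a,\ b_{\bar a}-\kappa_ab_a\ra}{\Delta_a\kappa_a}
\]
to $\la Pb,b\ra$. Use $b_{\bar a}-\kappa_ab_a$ as a coordinate in place of $b_{\bar a}$. Then $A$ becomes the sum of a unimodular form and of the forms
\[
\begin{pmatrix}0&R&0\\R^*&0&f\\0&f&0\end{pmatrix}\quad\text{on }B_{0,f}\oplus D_{0,f}\oplus D_{0,f}.
\]
Let $H_f$ be the torsion submodule of $H_0(S_0;W_{0,f})$. The cokernel of $R^*\colon B_{0,f}\to D_{0,f}$ is isomorphic to $H_f$, so \eqref{eq:hyp} gives $\partial A=\sum_f\Hyp(H_f/fH_f)$. On the other hand,
\[
H_0(N;V)=H_0(N_0;V)=\bigoplus_fH_0(S_0;W_{0,f})\otimes\cO/f\cong\bigoplus_f\big(H_f/fH_f\oplus(\cO/f)^{\ell_{0,f}}\big).
\]
Thus $\partial A+\sum_{f,\eps}\ell_{0,f}[\eps f]=\Hyp(H_0(N;V))$, and we conclude by Theorem~\ref{thm:general}.
\end{proof}

\subsection{Transverse representations}

Let $N$ be any graph manifold. We call $\beta$ \emph{transverse at $\xi$} if every eigenvalue of every $F_v$ has a simple zero at $s=0$. Equivalently, $F_v=s\dot F_v$ with $\dot F_v$ invertible. For example, $\beta=\rho\otimes t^\phi$ has $F_v=\phi(h_v)s$.

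Call $x=(x_a)$ \emph{antisymmetric} if $x_{\bar a}=-x_a$ for all $a$. On the antisymmetric vectors in $B^\circ$, define a non-degenerate Hermitian form
\begin{equation}\label{eq:tau}
\tau(x,x')=\sum_{\{a,\bar a\}}\Delta_a\big\la(\dot F^\circ_a\dot F^\circ_{\bar a})^{-1}x_a,\,x'_a\big\ra.
\end{equation}
An antisymmetric $x\in B^\circ$ is a \emph{flow} if $\sum_{a\in v}[x_a]=0$ in $H_0(N_v;V^\circ)$ for every $v$. Let $\cZ$ be the space of flows. Let $b_\pm$ be the indices of $\tau|_\cZ$, and let $b_0$ be its nullity.

\begin{theorem}\label{thm:transverse}
If $\beta$ is transverse at $\xi$, then
\[
\Bl_\beta(N)_\xi=\sum_{v,f,\eps}(r^\eps_{v,f}+\nu_{v,f})\,[\eps f]+\sum_\eps\big(b_\eps\,[\eps s^2]+b_0\,[\eps s]\big).
\]
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:gluing}. The operator $F$ is invertible over $\cK$ and commutes with $J$ and $J^*$. Given $(y,b)\in L\otimes\cK$, put
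\[
u=Fy+Jb,\qquad x_a=(F_{\bar a}b_a-F_ab_{\bar a})/\Delta_a.
\]
Every pair $(u,x)$ over $\cK$ with $x$ antisymmetric arises in this way. The definitions of $P$ and $G$ give $(P-GF^{-1})b=F^{-1}x$, and hence $J^*y+Pb=F^{-1}(J^*u+x)$. Since $FB=sB$, the module $L^\vee$ maps onto
\[
\cL=\{(u,x)\in Y\oplus B:\ x\text{ is antisymmetric and }J^*u+x\in sB\}.
\]
Completing the square gives $M=\eta(F^{-1}u,u')+\la(P-GF^{-1})b,b'\ra$. Grouping the terms for $a$ and $\bar a$, we see that $M$ is the pullback of
\begin{equation}\label{eq:polar}
\lambda\big((u,x),(u',x')\big)=\frac1s\,\eta(\dot F^{-1}u,u')+\frac1{s^2}\sum_{\{a,\bar a\}}\Delta_a\big\la(\dot F_a\dot F_{\bar a})^{-1}x_a,x'_a\big\ra.
\end{equation}
So $\Bl_\beta(N)_\xi$ is the quotient $H$ of $(\cL,\lambda\bmod\cO)$ by its radical. In particular $s^2H=0$.

We have $H_0(S_v;W_v^\circ)=H_0(N_v;V^\circ)$. Reducing Lemma~\ref{lem:lattice}(3) modulo $s$ shows that $(u,x)\mapsto x^\circ$ maps $\cL$ onto $\cZ$. By \eqref{eq:polar}, the form $(s^2\lambda)^\circ$ is the pullback of $\tau|_\cZ$. By \eqref{eq:read}, the multiplicity of $[\eps s^2]$ is therefore $b_\eps$.

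It also follows that the preimage of $\ker(s\colon H\to H)$ is
\[
\cL_1=\{(u,x)\in\cL:\ x^\circ\text{ lies in the radical of }\tau|_\cZ\}.
\]
It remains to find the indices of $\lambda_1=(s\lambda)^\circ$ on $\cL_1$. The subspace $\cL_0\subset\cL_1$ defined by $x^\circ=0$ has codimension $b_0$. On $\cL_0$ we have $\lambda_1=\eta(\dot F^{-1}u,u')^\circ$, and $u^\circ$ ranges over $\ker(J^*)^\circ$. By Lemma~\ref{lem:lattice}(1), the indices of $\lambda_1|_{\cL_0}$ are the multiplicities of $[\pm s]$ in the first sum of the theorem.

Finally, let $I\subset\cL_0$ consist of the pairs $(0,sx)$ with $x\in B$ antisymmetric. Then
\[
\lambda_1\big((0,sx),(u',x')\big)=\tau(x^\circ,(x')^\circ).
\]
Since $\tau$ is non-degenerate on the space of all antisymmetric vectors, the orthogonal complement of $I$ in $\cL_1$ is $\cL_0$. In particular $I$ is isotropic. Each index of a Hermitian form exceeds the corresponding index on the orthogonal complement of an isotropic subspace by the codimension of that complement. This accounts for the terms $b_0[\eps s]$.
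\end{proof}

\begin{remark}\label{rem:solid}
Suppose that $S_v$ is planar and that $W_v^\circ$ has trivial holonomy. Then $r^\eps_{v,f}+\nu_{v,f}=0$, so $v$ does not contribute to the first sum. If $S_v$ is a disc, then in addition every flow vanishes on $\partial N_v$, because $B_a^\circ\to H_0(N_v;V^\circ)$ is an isomorphism.
\end{remark}

\section{Explicit computations for graph knots}\label{sec:knots}

Subsection~\ref{sub:torus} applies Theorem~\ref{thm:seifert} to torus knots, and Subsection~\ref{sub:graphknots} applies Theorem~\ref{thm:transverse} to graph knots. We write $\mu$ and $\lambda$ for a meridian and a longitude. On the oriented boundary of a knot exterior we have $\lambda\cdot\mu=1$.

\subsection{Torus knots}\label{sub:torus}

The manifold $M_{T_{p,q}}$ is the union of three solid tori and $N_0=S_0\times S^1$, where $S_0$ is a pair of pants. The cores of the solid tori are $\gamma_p$, $\gamma_q$ and $\mu$. On the boundary of the knot exterior the fibre is $h=\lambda+pq\mu$. Thus $h=\gamma_p^p=\gamma_q^q=\mu^{pq}$ in $\pi_1(M_{T_{p,q}})$.

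Since $(-\mu)\cdot h=1$, we may choose the product structure so that one boundary circle of $S_0$ is $\mu^{-1}$. The other two are homotopic to powers $\gamma_p^{k}$ and $\gamma_q^{l}$. As $\phi(\partial S_0)=0$, we have $qk+pl=1$. Up to powers of $h$, these two circles are therefore $\gamma_p^{q^*}$ and $\gamma_q^{p^*}$. Theorem~\ref{thm:seifert} now takes the following form.

\begin{corollary}\label{cor:torus}
Let $\beta$ be any unitary representation of $\pi_1(M_{T_{p,q}})$ over $\Lambda$, and let $\xi\in S^1$. For $f\in s\R[[s]]$, let $\beta_f$ be the reduction modulo $s$ of the representation on the $e^{-if}$-eigenspace of $\beta(h)$. Then
\[
\Bl_\beta(M_{T_{p,q}})_\xi=\Hyp\big(H_0(M_{T_{p,q}};V)\big)+\sum_{f,\eps}r_f^\eps\,[\eps f],
\]
where $r_f^\eps=\ang_\eps\beta_f(\gamma_p^{q^*})+\ang_\eps\beta_f(\gamma_q^{p^*})+\ang_\eps\beta_f(\mu^{-1})-\dim\beta_f$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
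Put $\beta=\alpha(n,\chi)$. Suppose that the preimage of a loop $\gamma$ in $M_n$ has components $\widetilde\gamma_j$, each of degree $m$ over $\gamma$. Since $\beta$ is induced from $\psi$, the characteristic polynomial of $\beta(\gamma)$ is $\prod_j(X^m-\psi(\widetilde\gamma_j))$. We shall also use the elementary identity
\begin{equation}\label{eq:distribution}
\sum_{j=0}^{m-1}\Big\{\eps\,\frac{y+j}m\Big\}=\{\eps y\}+\frac{m-1}2 .
\end{equation}
Note that $n'$ is coprime to $p'q'$.

The eigenvalues of $\beta(\mu)$ are the $n$-th roots of $t$. Hence $\beta(h)-1$ is invertible whenever $|t|\ne1$. At such points all pieces and all tori have vanishing homology. So $\beta$ is acyclic and the homology is supported on $S^1$.

Let $\xi\in S^1$. Over $\cO$, the eigenvalues of $\beta(h)$ are $\zeta^{pq}e^{-ipqs/n}$ with $\zeta^n=\xi$. Thus only $f=pqs/n$ can occur, and $[\eps f]$ corresponds to $\ee(1,\eps\sgn q,\xi)$. It does occur exactly when $\xi=\exp(2\pi i\,ne/pq)$ for some integer $e$, which is then unique modulo $p'q'$. The eigenvalues of $\beta_f(\mu)$ are the solutions of $\zeta^n=\xi$ and $\zeta^{pq}=1$. These are the $d_pd_q$-th roots of $\exp(2\pi ie/p'q')$. By \eqref{eq:distribution},
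\[
\dim\beta_f=d_pd_q,\qquad\ang_\eps\beta_f(\mu^{-1})=\Big\{\frac{-\eps e}{p'q'}\Big\}+\frac{d_pd_q-1}2.
\]

The preimage of $\gamma_p$ has $d_q$ components $\widetilde\gamma_j$, each of degree $d_pn'$. Their $p'$-th powers represent the central element $h^{n'}=(\mu^n)^{p'q'}$, on which $\chi$ is trivial. So the $u_j$ are well defined. At $t=\xi$ we have
\[
\psi(\widetilde\gamma_j)=\xi^{q'}\chi(\widetilde\gamma_j)=\exp\big(2\pi i\,n'(e+u_j)/p'\big).
\]
The eigenvalues of $\beta_f(\gamma_p)$ are those $d_pn'$-th roots $\zeta$ of these numbers that satisfy $\zeta^p=1$. As $n'$ is coprime to $p'$, they are exactly the $d_p$-th roots of the numbers $\exp(2\pi i(e+u_j)/p')$. Since $q^*$ is coprime to $d_p$, identity \eqref{eq:distribution} gives
\[
\ang_\eps\beta_f(\gamma_p^{q^*})=\sum_{j=1}^{d_q}\Big\{\frac{\eps q^*(e+u_j)}{p'}\Big\}+\frac{d_q(d_p-1)}2.
\]
The same argument applies to $\gamma_q$. Adding up, we obtain $r_f^\eps=m_\eps(e)-\delta$.

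Finally, $H_0(M_{T_{p,q}};\Lambda^n_\beta)=H_0(M_n;\Lambda_\psi)$ equals $\Lambda/(t-1)$ if $\chi$ is trivial, and vanishes otherwise. So the first term in Corollary~\ref{cor:torus} contributes $\delta$.
\end{proof}

\begin{example}\label{ex:BCP}
Take $p=n=2$ and $q=2k+1$, with $p^*=-k$ and $q^*=1$. The character $\chi_\theta$ of \cite{BCP3}, where $1\le\theta\le k$, has $\{u'_1,u'_2\}=\{\theta,-\theta\}$. Hence
\[
m_-(e)=\Big\{\frac{k(e+\theta)}q\Big\}+\Big\{\frac{k(e-\theta)}q\Big\}+\Big\{\frac eq\Big\}-1,\qquad m_+(e)=m_-(-e).
\]
Both numbers vanish for $e=0,\pm\theta$, and their sum is $1$ otherwise. For $1\le e\le k$, the congruence $2k\equiv-1 \bmod q$ shows that $m_-(e)=1$ exactly when $e>\theta$ and $e+\theta$ is even. This is the decomposition in \cite[Theorem 1.3]{BCP3}.
\end{example}

\subsection{Cables and connected sums}\label{sub:graphknots}

We recall the standard decompositions of the exteriors; see \cite{EN}.
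\begin{itemize}
\item The exterior of a connected sum is the union of the exteriors of the summands and a product $S\times S^1$. The surface $S$ is planar, $\partial S$ consists of longitudes, and the fibre is a meridian.
\item The exterior of the $(p,q)$-cable of $K'$ is the union of the exterior of $K'$ and a cable space. The cable space consists of the piece $N_0$ of Subsection~\ref{sub:torus} and the solid torus around $\gamma_p$. Its fibre is $\lambda+pq\mu$ on the outer torus and $p\lambda'+q\mu'$ on the torus around $K'$.
\end{itemize}
In the second case $\mu'$ is homologous to $p\mu$. In an $m$-fold cyclic cover, the preimage of the exterior of $K'$ therefore has $\gcd(m,p)$ components. This yields the submanifolds $X_v\subset M_n$ of Subsection~\ref{sub:tree}.

Let $Q_v$ be obtained from $X_v$ by removing the interiors of the $X_{v'}$, for all children $v'$ of $v$. The group $H_1(\partial X_v)$ has a basis consisting of the lift $\widetilde\mu_v$ of $n_v\mu_v$ and a lifted longitude $\lambda_v$. The longitude bounds a lifted Seifert surface, so $\psi(\lambda_v)=1$. By definition $\psi(\widetilde\mu_v)=t_v$.

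Let $v$ be a cable vertex. Filling $Q_v$ along $\lambda_v$ and along the longitudes of the children gives the $n_v$-fold cyclic cover of $M_{T_{p_v,q_v}}$, and $\psi|_{Q_v}$ extends over this cover. The extension has the form
\begin{equation}\label{eq:chiv}
g\mapsto\chi_v(g)\,t_v^{\phi_v(g)/n_v},
\end{equation}
where $\phi_v$ is the abelianisation for $T_{p_v,q_v}$ and $\chi_v$ is a unitary character that is trivial on $\widetilde\mu_v$. This defines $\chi_v$. The meridians $\widetilde\mu_{v'}$ of the children become the lifts of $\gamma_q$, which gives the recursion for $t_v$ stated in Subsection~\ref{sub:tree}.

\begin{proof}[Proof of Theorem~\ref{thm:graphknot}]
The pieces above, the exteriors of the initial unknots and the surgery solid torus lift to a decomposition of $M_n$ into products. We choose the fibres of the solid tori to differ from the adjacent fibres. The class $\phi$ is non-zero on every fibre $h$. As in the proof of Theorem~\ref{thm:torus}, it follows that $H_*(M_n;\Lambda_\psi)$ is torsion and supported on $S^1$. Moreover $\psi$ is transverse at every $\xi$, since the only possible eigenvalue on a piece is $f=\phi(h)s/n$.

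Forms on $M_K$ with values in the induced local system are the same as forms on $M_n$ with values in $\psi$, and the integrals \eqref{eq:deRham} agree. So $\alpha(n,\chi)$ is acyclic, and $\Bl_{\alpha(n,\chi)}(K)\cong\Bl_\psi(M_n)$. We identify the terms of Theorem~\ref{thm:transverse} for the latter form.

\emph{The weights.} Suppose that $v$ is neither the root nor a leaf. On $\partial X_v$, the inner fibre is a multiple of $\widetilde\mu_v+n_v\varrho_v^-\lambda_v$, and the outer fibre is a multiple of $\widetilde\mu_v+n_v\varrho_v^+\lambda_v$. The class $\phi/n$ takes the value $w_v$ on both of these rational classes. The coefficient of this torus in \eqref{eq:tau} is therefore
\[
\frac{(\widetilde\mu_v+n_v\varrho_v^+\lambda_v)\cdot(\widetilde\mu_v+n_v\varrho_v^-\lambda_v)}{w_v^2}=\frac{n_v}{w_v^2}(\varrho_v^+-\varrho_v^-).
\]
It is non-zero, because winding numbers of cables are at least $2$ and consecutive sums were merged. In particular, the decomposition satisfies $\Delta_a\ne0$.

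\emph{The flows.} By Remark~\ref{rem:solid}, flows vanish on the boundaries of solid tori, and in particular on $\partial X_v$ when $v$ is the root. The space $H^0(\partial X_v;V^\circ)$ is a line if $t_v(\xi)=1$, and is zero otherwise. The main product piece of $Q_v$ imposes a condition on flows exactly when $V^\circ$ is trivial on it. This happens if and only if $t_v(\xi)=1$ and $\chi_v$ is trivial. As the pieces are glued along a tree, we may choose compatible flat unit sections over all pieces and tori on which $V^\circ$ is trivial. These sections identify $\cZ$ with $\cZ_\xi$, and $\tau$ with \eqref{eq:treeform}. This gives the second line of the theorem.

\emph{The vertex terms.} By Remark~\ref{rem:solid}, solid tori and the pieces belonging to connected sums contribute nothing. Let $v$ be a cable vertex. Apply Theorem~\ref{thm:transverse} to the $n_v$-fold cover of $M_{T_{p_v,q_v}}$. All of its pieces but one are solid tori, so there are no non-zero flows. Hence $\Bl_{\alpha(n_v,\chi_v)}(T_{p_v,q_v})$ is, at each point of $S^1$, the vertex term of the remaining piece.

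By \eqref{eq:chiv}, the same piece occurs in $Q_v$, with $t$ replaced by $t_v$. Over $\cO$ we have $t_v=t_v(\xi)e^{-iw_vs}$ with $w_v>0$. So its vertex term at $\xi$ is isometric to the vertex term of the torus knot at $t_v(\xi)$. This gives the first line of the theorem.
\end{proof}

\begin{corollary}\label{cor:algebraic}
If $K$ is an algebraic knot, then the second line in Theorem~\ref{thm:graphknot} is
\[
\bigoplus_{\xi\in S^1}\ee(2,-1,\xi)^{\oplus\dim\cZ_\xi}.
\]
\end{corollary}

\begin{proof}
An algebraic knot is an iterated cable of the unknot whose parameters are positive and satisfy $q_{j+1}>p_jq_jp_{j+1}$ \cite{EN}. This says that $\varrho_v^+<\varrho_v^-$ at every vertex other than the root and the leaves. At those vertices $x_v=0$. So \eqref{eq:treeform} is negative definite.
\end{proof}

\begin{example}\label{ex:blocks}
Let $n=2$. By Example~\ref{ex:BCP}, the form of the trefoil vanishes for each non-trivial character. In the following examples we choose $\chi$ so that $\chi_v$ is non-trivial at every cable vertex with $|q_v|>1$.
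\begin{enumerate}
\item For $T_{2,3}\#T_{2,\pm3}$, the only non-zero space of flows is $\cZ_1=\{x_1+x_2=0\}$. The form \eqref{eq:treeform} is $-\frac13|x_1|^2\mp\frac13|x_2|^2$. So the granny knot has the form $\ee(2,-1,1)$, and the square knot has the form $\ee(1,1,1)\oplus\ee(1,-1,1)$. In particular, the Witt equivalence for connected sums in \cite[Corollary 4.4]{BCP3} cannot be replaced by an isometry.
\item For the $(3,\pm1)$-cable of $T_{2,3}$, the trefoil vertex has $t_v=t^3$ and weight $\frac29(\pm3-\frac16)$. The Blanchfield form is $\ee(2,\pm1,e^{2\pi i/3})\oplus\ee(2,\pm1,e^{-2\pi i/3})$. The two forms have the same module and the same Witt class, but they are not isometric.
\item The $(3,20)$-cable of $T_{2,3}$ is algebraic. Here $\cZ_\xi$ is a line at each of the three solutions of $t_v(\xi)=1$, where $v$ is the trefoil vertex. By Corollary~\ref{cor:algebraic}, the form contains three summands $\ee(2,-1,\xi)$.
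\end{enumerate}
\end{example}

\end{document}
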